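\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Extremal functions of real convex bodies]{Short proofs of two theorems on extremal functions of real convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns, Levenberg and Ma`u proved that the extremal function of a smooth convex body in $\RR^2$ is smooth off a set of dimension three, and that the equilibrium measure of a convex body in $\RR^n$ with unique extremals is the image of that of its Robin indicatrix. We give short proofs of both theorems, without Lempert theory. An example shows that the dimension in the first theorem cannot in general be Hausdorff dimension.
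\end{abstract}

\maketitle

\section{Introduction}

Let $L(\CC^n)$ be the set of plurisubharmonic functions $u$ on $\CC^n$ for which $u-\log^+|z|$ is bounded above, and $L^+(\CC^n)$ the subset for which it is bounded. To a compact set $K\subset\CC^n$ one associates the Siciak--Zaharjuta extremal function
$$V_K(z)=\sup\{u(z): u\in L(\CC^n),\ u|_K\le0\}.$$
For the sets considered here, $V_K$ is continuous and belongs to $L^+(\CC^n)$. The measure $(dd^cV_K)^n$, which lives on $K$, is the \emph{complex equilibrium measure}. The behavior at infinity is recorded by the \emph{Robin function} and the \emph{Robin indicatrix},
$$\rho_K(z)=\limsup_{|\lambda|\to\infty}\,[V_K(\lambda z)-\log|\lambda|],\qquad K_\rho=\{\rho_K\le0\}.$$

When $K\subset\RR^n$ is a convex body, $\CC^n\setminus K$ is covered by complexified ellipses on which $V_K$ is harmonic. This is due to Lundin \cite{Lu} and Baran \cite{Ba} for symmetric bodies. Burns, Levenberg and Ma`u \cite{BLM05,BLM09} derived the general case from Lempert's theory \cite{Lem}, and Ma`u \cite{Ma} later derived it from the extremal functions of simplices and strips. In \cite{BLM15} these ellipses were used to prove two theorems, and our purpose is to give simpler proofs of both. Section 2 contains the facts about ellipses that we need, with proofs.

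Section 3 concerns smoothness in the plane. Call two points of $\partial K$ \emph{opposite} if their outer normals are opposite, and a \emph{flat pair} if moreover the curvature vanishes at both.

\medskip
\noindent{\bf Theorem \ref{thm:smooth}.} {\it Let $K\subset\RR^2$ be a convex body with $C^r$ boundary, $r\in\{2,3,\dots,\infty,\omega\}$. Then $V_K$ is $C^r$ on $\CC^2\setminus K$ outside a relatively closed set $S$ of topological dimension at most $3$. If there are at most countably many flat pairs (for instance if $r=\omega$), then $S$ has Lebesgue measure zero and, for $r\ge3$, Hausdorff dimension at most $3$.}
\medskip

The first assertion is \cite[Theorem 3.11]{BLM15}, where the notion of dimension is left unspecified. The choice matters: Example \ref{ex} has $C^\infty$ boundary and an exceptional set of positive Lebesgue measure. Like \cite{BLM15}, we apply the implicit function theorem to ellipses touching $\partial K$ at two or three points. The two coordinate computations made there are replaced by one Lagrange multiplier argument, and the remaining ellipses are controlled by counting zeros of a trigonometric polynomial.

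Section 4 concerns the equilibrium measure. Let $F:\partial K_\rho\to K$ be the boundary value of the Robin exponential map, defined in \eqref{eq:F} below. The following is \cite[Theorem 4.6]{BLM15}.

\medskip
\noindent{\bf Theorem \ref{thm:measure}.} {\it If a convex body $K\subset\RR^n$ has unique extremals, then}
$$\int\phi\,(dd^cV_K)^n=\int(\phi\circ F)\,(dd^c\rho_K^+)^n\qquad\text{\it for all }\phi\in C(K).$$

The original proof transports mass along Lempert's smooth foliation for a strongly lineally convex domain, approximates $K$ by such domains, and uses the convergence of their exponential maps. We work with $K$ itself. We perturb $V_K$ by a small weight, integrate by parts once, and apply the maximum principle on each ellipse. Perturbing by a weight is an idea taken from Berman and Boucksom \cite{BB}, although their differentiability theorem is not needed.

\section{Background}

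Let $K\subset\RR^n$ be a convex body with support function $h$, and write $V=V_K$. For $a\in\RR^n$ and $b\in\CC^n$ put
\begin{equation}\label{eq:f}
f(\zeta)=f_{a,b}(\zeta)=a+b\zeta+\bar b/\zeta,\qquad \gamma(\theta)=f(e^{i\theta}).
\end{equation}
The real curve $\gamma$ is a possibly degenerate ellipse. We call $f$, or $\gamma$, \emph{admissible} if $\gamma$ lies in $K$. Its \emph{contact normals} are then the outer unit normals of the supporting hyperplanes of $K$ that meet $\gamma$. We call it \emph{extremal} if, in addition, $0$ is in the convex hull of the contact normals.

The set of $b$ for which some $f_{a,b}$ is admissible is a compact, convex, circled neighborhood of $0$. It is therefore the unit ball of a complex norm $N$. Part (1) below shows that our extremals are the usual ones, namely the largest ellipses in $K$ of a given eccentricity and orientation.

Given $z=x+iy$, $t>0$ and $a\in\RR^n$, there is exactly one $b$ with $f_{a,b}(e^t)=z$. The corresponding real curve is
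\begin{equation}\label{eq:gamma}
\gamma(\theta)=a+(x-a)\frac{\cos\theta}{\cosh t}-y\,\frac{\sin\theta}{\sinh t}.
\end{equation}

We use Baran's formula (\cite{Ba}, \cite[\S5.4]{Kl}): on the hyperplane $\sum\lambda_j=1$ of $\CC^m$, the extremal function of the standard simplex is $\arccosh\sum|\lambda_j|$. It follows that
\begin{equation}\label{eq:baran}
\cosh V\ge\sum|\ell_j|
\end{equation}
whenever $\ell_1,\dots,\ell_m$ are real affine functions that are nonnegative on $K$ and have sum $1$.

The next proposition is known in substance \cite{BLM05,BLM09}. The comparison with simplices in its proof follows the idea of \cite{Ma}.

\begin{proposition}\label{prop}
\begin{enumerate}
\item An admissible $f=f_{a,b}$ is extremal if and only if $N(b)=1$. In that case $V(f(\zeta))=\log|\zeta|$ for $|\zeta|\ge1$.
\item Every $z\in\CC^n\setminus K$ equals $f(e^t)$ for some extremal $f$ and some $t>0$.
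\item $V$ is continuous and $e^V=N+O(1)$. Hence $\rho_K=\log N$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $f$ is admissible but not extremal, some vector $v$ has negative inner product with every contact normal. By compactness, for any positive continuous periodic function $k$, the curve $\gamma+\epsilon kv$ then lies in the interior of $K$ for small $\epsilon>0$.

(1) Taking $k=1$ shows that $N(b)<1$ if $f$ is not extremal. If $f$ is extremal, choose contact normals $u_j$ and weights $m_j>0$ with $\sum m_ju_j=0$. The functions $\ell_j(x)=m_j(h(u_j)-u_j\cdot x)$ are nonnegative on $K$. Their sum is a positive constant, which we scale to $1$. Each vanishes somewhere on $\gamma$, so
$$\ell_j(\gamma(\theta))=\alpha_j(1-\cos(\theta-\theta_j)),\qquad \alpha_j\ge0,\quad\sum\alpha_j=1,\quad\sum\alpha_je^{i\theta_j}=0.$$
On the real curve of $f_{a',\lambda b}$, $\lambda>1$, the minima of the $\ell_j$ add up to $\sum(\ell_j(a')-\lambda\alpha_j)=1-\lambda<0$. No such curve is admissible, so $N(b)=1$. Next, since $|1-\cos w|=\cosh\im w-\cos\re w$,
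$$\sum|\ell_j(f(e^{t+i\theta}))|=\sum\alpha_j(\cosh t-\cos(\theta-\theta_j))=\cosh t.$$
Thus $V(f(\zeta))\ge\log|\zeta|$ by \eqref{eq:baran}. The reverse inequality is the maximum principle on $\{|\zeta|>1\}\cup\{\infty\}$.

(2) The curve \eqref{eq:gamma} is admissible if $a$ is interior to $K$ and $t$ is large. The admissible pairs $(a,b)$ form a compact set and $z\notin K$, so there is a least $t>0$ for which \eqref{eq:gamma} is admissible for some $a$. Replacing $a$ by $a+\epsilon v$ adds $\epsilon(1-\cos\theta/\cosh t)v$ to $\gamma$. If $\gamma$ were not extremal, this would move it into the interior of $K$, and $t$ could be decreased.

(3) We have shown that equality is attained in \eqref{eq:baran} at every point. So $\cosh V$ is a finite maximum value of convex functions, hence convex and continuous. For $z$ as in (2) we have $z=e^tb+O(1)$, and so $N(z)=e^t+O(1)=e^{V(z)}+O(1)$.
\end{proof}

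One says that $K$ has \emph{unique extremals} if for each $b\in\partial K_\rho=\{N=1\}$ only one $a=a(b)$ makes $f_{a,b}$ admissible. The function $a(b)$ is then continuous, since its graph is compact, and $a(e^{i\theta}b)=a(b)$. The \emph{Robin exponential map} of \cite{BLM09} is
\begin{equation}\label{eq:F}
F(\zeta b)=f_{a(b),b}(\zeta),\qquad b\in\partial K_\rho,\ |\zeta|\ge1.
\end{equation}

\section{Smoothness in the plane}

Let $K\subset\RR^2$ have $C^r$ boundary, $r\ge2$, with curvature $\kappa$. We may assume that $0$ is an interior point. The Minkowski functional $p$ of $K$ is convex, and $C^r$ away from $0$.

A \emph{contact} of an admissible $\gamma$ is a value of $\theta$ with $p(\gamma(\theta))=1$. It is \emph{nondegenerate} if $(p\circ\gamma)''(\theta)<0$. For a true ellipse this means that its curvature at the contact point exceeds $\kappa$. Nondegenerate contacts are stable in the following sense.
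\begin{itemize}
\item[($*$)] Suppose all contacts of $\gamma$ are nondegenerate. For any nearby curve $\tilde\gamma$ of the form \eqref{eq:f}, the function $p\circ\tilde\gamma$ has a single critical point in a fixed small interval around each contact of $\gamma$. This point is a nondegenerate maximum, and $p\circ\tilde\gamma<1$ outside these intervals.
\end{itemize}

Suppose an admissible $\gamma$ passes through opposite points $q_1,q_2$. After a shift of $\theta$,
\begin{equation}\label{eq:pair}
\gamma(\theta)=a+\tfrac12(q_1-q_2)\cos\theta+v\sin\theta,\qquad a=\tfrac12(q_1+q_2),
\end{equation}
with $v$ parallel to the two tangent lines. Since $\partial K$ is $C^1$, we have $p(a)<1$. Replace $v$ by $(1-\epsilon)v$, where $0<\epsilon\le1$. By convexity the new curve $\gamma_\epsilon$ satisfies
\begin{equation}\label{eq:thin}
p(\gamma_\epsilon(\theta))\le1-\epsilon(1-p(a))(1-|\cos\theta|),
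\end{equation}
so it is an extremal with exactly two contacts, both nondegenerate.

If an extremal is a segment, it cannot lie in $\partial K$, as it would have only one contact normal. It therefore joins two opposite points. This is the case $v=0$, so it too has exactly two contacts, both nondegenerate.

\subsection{Regular extremals}

Call an extremal \emph{regular} if its contacts are nondegenerate and it has
\begin{itemize}
\item[(i)] exactly three contact points, no two of them opposite; or
\item[(ii)] exactly two contact points, which are not a flat pair; or
\item[(iii)] exactly two contact points, one of them interior to a segment in $\partial K$.
\end{itemize}

\begin{lemma}\label{lem:regular}
If $f$ is regular and $|\zeta|>1$, then $V$ is $C^r$ near $z=f(\zeta)$.
\end{lemma}

\begin{proof}
We use a standard fact twice. If $\Lambda(\xi,w)$ is $C^r$, a nondegenerate critical point of $\Lambda(\xi_0,\cdot)$ persists as a $C^{r-1}$ function $w(\xi)$. The critical value is $C^r$, because its differential is $\Lambda_\xi(\xi,w(\xi))$.

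Rotate $\zeta$ so that $\zeta=e^t$, and regard $\gamma$ as the function \eqref{eq:gamma} of $(z,t,a)$. Let $\theta_j$ be the contacts, $q_j=\gamma(\theta_j)$ and $u_j=\nabla p(q_j)$. The local maximum $g_j(z,t,a)$ of $p\circ\gamma-1$ near $\theta_j$ is a $C^r$ function. At the given parameters, with $k_j=1-\cos\theta_j/\cosh t>0$,
\begin{equation}\label{eq:g}
\nabla_ag_j=k_ju_j,\qquad D_a^2g_j\ge k_j^2D^2p(q_j),\qquad\partial_tg_j<0.
\end{equation}
The first two relations hold because $g_j\ge p(\gamma(\theta_j))-1$, with equality at the given parameters. For the third, note that $u_j\cdot(\gamma(\theta)-a)=\alpha_j\cos(\theta-\theta_j)$ with $\alpha_j>0$. Comparing with \eqref{eq:gamma} gives
$$\partial_tg_j=u_j\cdot\partial_t\gamma(\theta_j)=-\alpha_j(\tanh t\cos^2\theta_j+\coth t\sin^2\theta_j).$$

Since $f$ is extremal, the vectors $\nabla_ag_j$ satisfy a linear relation $\sum\lambda_j\nabla_ag_j=0$ with all $\lambda_j>0$, and this is their only relation up to scale. Normalize it by $\sum\lambda_j\partial_tg_j=-1$. Then $(t,a,\lambda)$ is a critical point of
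$$\Lambda(z;t,a,\lambda)=t+\sum\lambda_jg_j(z,t,a).$$

We check that it is nondegenerate in cases (i) and (ii). Let $(\dot t,\dot a,\dot\lambda)$ be in the kernel of the Hessian. The $\lambda$-rows read $\dot t\,\partial_tg_j+\dot a\cdot\nabla_ag_j=0$. Summing with the weights $\lambda_j$ gives $\dot t=0$, so $\dot a$ is orthogonal to every $u_j$. In case (i) this forces $\dot a=0$. In case (ii), pairing the $a$-rows with $\dot a$ gives $\sum\lambda_jD^2_ag_j(\dot a,\dot a)=0$. As $\dot a$ is tangent to $\partial K$ at both points, and $\kappa>0$ at one of them, \eqref{eq:g} again gives $\dot a=0$. The $a$-rows now say that $\dot\lambda$ is a multiple of $\lambda$, and the $t$-row says that this multiple is zero.

So the critical point persists for $z'$ near $z$. There all $g_j$ vanish, and the corresponding curve is admissible by ($*$). It is extremal because $\sum\lambda_j\nabla_ag_j=0$. By Proposition \ref{prop}(1), $V(z')=t(z')$. This is the critical value, which is $C^r$.

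In case (iii), let $q_2$ be interior to a segment. Define $g_1$ using the strictly convex function $p_1=p+\epsilon|\cdot-q_1|^2$ in place of $p$, with $\epsilon>0$ small. The argument for (ii) now applies. Since $p\le p_1$, it yields admissible curves, which touch the segment and touch $\{p_1=1\}$ at a point with the opposite normal. The only such point is $q_1$. Hence these curves are extremal for $K$, and we conclude as before.
\end{proof}

\subsection{The remaining extremals}

Let $Z$ be the union of the sets $f(\{|\zeta|>1\})$ over all extremals that are not regular and do not pass through a flat pair.

\begin{lemma}\label{lem:Z}
The set $Z$ has Lebesgue measure zero. If $r\ge3$, its Hausdorff dimension is at most $3$.
\end{lemma}

\begin{proof}
Parametrize $\partial K$ by arc length as $q(s)$. Each extremal in question is a true ellipse, on which we can mark distinct contact points $q(s_1),q(s_2),\dots$ in one of four ways:
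\begin{itemize}
\item[(a)] four points;
\item[(b)] three points, the first degenerate;
\item[(c)] three points, the first two opposite;
\item[(d)] two opposite points, the first degenerate.
\end{itemize}
Write the ellipse as $\{Q=0\}$, where $Q$ is a real polynomial of degree $2$ whose quadratic part has trace $1$. Then $Q\circ q\ge0$. At a contact point $Q\circ q$ and its first derivative vanish, and at a degenerate one so does its second derivative.

Fix a marked ellipse $(Q,s_1,s_2,\dots)$ and consider the nearby ones of the same type. In types (a) and (b), put $\sigma=s_1$. In types (c) and (d), the nearby pairs of opposite points form a $C^1$ arc, by the implicit function theorem, since the fixed pair is not flat; let $\sigma$ be a parameter on this arc. We claim that, near the fixed marked ellipse, \emph{the polynomial is a Lipschitz function of $(\sigma,\kappa(s_1))$.}

If not, there are two sequences of marked ellipses converging to the fixed one, with polynomials $Q_k\ne\tilde Q_k$, whose parameters $(\sigma,\kappa(s_1))$ differ by $o(\|Q_k-\tilde Q_k\|)$. Passing to a subsequence, we may assume that
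$$(Q_k-\tilde Q_k)/\|Q_k-\tilde Q_k\|\to D\neq0.$$
We count the zeros of $D\circ q$.
\begin{itemize}
\item It vanishes at every $s_j$. Indeed, $Q_k-\tilde Q_k$ is $\le0$ at the contact points of the first ellipse and $\ge0$ at those of the second.
\item Its derivative vanishes at $s_1$, and in types (c) and (d) also at $s_2$. Indeed, $(Q_k\circ q)'$ and $(\tilde Q_k\circ q)'$ are uniformly Lipschitz, and vanish at corresponding marked points, which are $o(\|Q_k-\tilde Q_k\|)$ apart.
\item In types (b) and (d), its second derivative vanishes at $s_1$. The reason is the same, since $(\tilde Q_k\circ q)''(s)$ is a uniformly Lipschitz function of $(s,\kappa(s))$.
\end{itemize}
This makes five zeros in each type, counted with multiplicity. The fixed ellipse $\gamma$ agrees with $\partial K$ to first order at a contact point, and to second order at a degenerate one. Hence $D\circ\gamma$ also has five zeros. Being a trigonometric polynomial of degree at most $2$, it vanishes identically, so $D$ is a multiple of $Q$. But the quadratic part of $D$ has trace $0$. Thus $D=0$, and this contradiction proves the claim.

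Countably many such neighborhoods cover all marked ellipses, and the map $f$ can locally be chosen to depend smoothly on $Q$. So $Z$ is covered by countably many Lipschitz images of subsets of sets $G\times\CC\subset\RR^4$, where $G$ is the graph of the function $\sigma\mapsto\kappa(s_1)$. This function is continuous, so $G\times\CC$ has measure zero. If $r\ge3$ it is $C^1$, and $G\times\CC$ is a $3$-manifold.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $K\subset\RR^2$ be a convex body with $C^r$ boundary, $r\in\{2,3,\dots,\infty,\omega\}$. Then $V_K$ is $C^r$ on $\CC^2\setminus K$ outside a relatively closed set $S$ of topological dimension at most $3$. If there are at most countably many flat pairs (for instance if $r=\omega$), then $S$ has Lebesgue measure zero and, for $r\ge3$, Hausdorff dimension at most $3$.
\end{theorem}

\begin{proof}
Let $S$ be the set of points of $\CC^2\setminus K$ having no neighborhood on which $V$ is $C^r$. Let $Z_0$ be the union of the sets $f(\{|\zeta|>1\})$ over the extremals passing through a flat pair. By Proposition \ref{prop}(2) and Lemma \ref{lem:regular}, $S\subset Z\cup Z_0$. By \eqref{eq:pair}, each flat pair contributes to $Z_0$ a smooth image of a subset of $\RR\times\CC$. With Lemma \ref{lem:Z}, this proves the second assertion.

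For the first, we show that an extremal through a flat pair $q_1,q_2$ is a limit of regular ones. By \eqref{eq:thin} we may assume that it has only two contacts, both nondegenerate. Move $q_1,q_2$ slightly in \eqref{eq:pair}, keeping them opposite and keeping $v$ tangent. By ($*$) we still have an extremal with exactly two nondegenerate contacts. If one of the points lies on a segment in $\partial K$, slide it into the interior of the segment; this gives case (iii). Otherwise $q_1$ is a limit of points with $\kappa>0$. Their opposite points tend to $q_2$, the only point opposite to $q_1$, and this gives case (ii).

Thus no point of $Z_0$ is interior to $S$. The interior of $S$ is then contained in the null set $Z$, so it is empty. A subset of $\RR^4$ with empty interior has topological dimension at most $3$ \cite[Theorem IV.3]{HW}.
\end{proof}

\subsection{The effect of flat pairs}

The following example is not needed for either theorem. It shows that the first assertion of Theorem \ref{thm:smooth} fails for Hausdorff dimension. It also shows that the two-point criterion \cite[Theorem 3.6]{BLM15} needs a restriction on flat pairs. It is built on Kiselman's observation \cite{Ki} that the infimal convolution of $x^4$ and $x^6$ is not $C^7$; see also \cite{Bo}.

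\begin{example}\label{ex}
\emph{There is a convex body with $C^\infty$ boundary for which $S$ has positive Lebesgue measure whenever $8\le r\le\infty$.}

Take a Cantor set $C\subset[-1,1]$ of positive length containing $\pm1$, with gaps $(s_k-l_k,s_k+l_k)$. Take even smooth functions $\chi_1,\chi_2$, supported in $[-1,1]$, positive for $0<|s|<1$, with equal integrals, and equal near $0$ to $s^4$ and $s^2$ respectively. Define $\varphi_1,\varphi_2$ by
$$\varphi_j''(s)=\sum_k\epsilon_k\,\chi_j\bigl((s-s_k)/l_k\bigr),\qquad\varphi_j(-1)=\varphi_j'(-1)=0,$$
with $\epsilon_k>0$ so small that the $\varphi_j$ are $C^\infty$ and close to $0$ in $C^2$. The derivatives $\varphi_1',\varphi_2'$ increase strictly on $[-1,1]$, and they agree on $C$ and at every $s_k$. Complete the arcs
$$q_1(s)=(-s,1-\varphi_1(s)),\qquad q_2(s)=(s,\varphi_2(s)-1),\qquad|s|\le1,$$
to the $C^\infty$ boundary of a convex body $K$. Then $q_1(s)$ is opposite to $q_2(\sigma(s))$, where $\varphi_2'(\sigma)=\varphi_1'(s)=:\beta$. We have $\sigma(s)=s$ on $C$. Near $s_k$, $(\sigma-s_k)^3$ is a positive constant times $(s-s_k)^5$, so $\sigma$ is $C^1$ there and $\sigma'(s_k)=0$.

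For real $\eta$ and $\re\tau>0$, put $v=(1,\beta)$ and
$$\Psi(s,\eta,\tau)=\frac{1+\cosh\tau}2\,q_1(s)+\frac{1-\cosh\tau}2\,q_2(\sigma(s))+i\eta v\sinh\tau.$$
By ($*$) and compactness, there is $\eta_0>0$ such that for $|\eta|<\eta_0$ this is an extremal in the variable $\zeta=e^\tau$. Thus $V\circ\Psi=\re\tau$.

At $s=s_k$ we have $\partial_s\Psi=-\frac12(1+\cosh\tau)v$ and $\partial_\eta\Psi=iv\sinh\tau$. These span $\CC v$ over $\RR$, because
$$\re\bigl[(c+\cosh\tau)\overline{\sinh\tau}\,\bigr]=\sinh\re\tau\,(c\cos\im\tau+\cosh\re\tau)>0\qquad(c=0,1).$$
Also $\partial_\tau\Psi\notin\CC v$, so $\Psi$ is a local $C^1$ diffeomorphism there. For $s\in C$, $\Psi$ agrees with the smooth map obtained by replacing $\sigma(s)$ by $s$. At such points that map has $s$-derivative $-v\cosh\tau$, so it is a local diffeomorphism as well. Hence the points $\Psi(s,\eta,\tau)$ with $s\in C$ form a set of positive measure. Since $S$ is relatively closed and the $s_k$ accumulate at every point of $C$, it suffices to show that $\Psi(s_k,\eta,\tau)\in S$.

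Suppose that $V$ is $C^8$ near this point. Write the strip between the tangents at $q_1(s)$ and $q_2(\sigma(s))$ as $|x_2-\beta x_1-m|\le w$. Its extremal function $\re\arccosh((z_2-\beta z_1-m)/w)$ is at most $V$. Equality holds at $z=\Psi(s,\eta,\tau)$, where $z_2-\beta z_1=m+w\cosh\tau$. At this point, therefore,
$$2\,\partial V=\frac{dz_2-\beta\,dz_1}{w\sinh\tau}.$$
So $\beta$, $w\sinh\tau$ and $\re\tau=V$ are $C^7$ functions of $z$. It follows that $we^{i\im\tau}$, $w$ and $m$ are $C^7$. So is the height of $q_2(s_k)$ above the lower edge of the strip, which is
$$\varphi_2(s_k)-\varphi_2(\sigma)-\varphi_2'(\sigma)(s_k-\sigma)=c_1(\sigma-s_k)^4=c_2|s-s_k|^{20/3},\qquad c_1,c_2>0.$$
But $s$ is a $C^1$ function of $z$ with $ds\neq0$. On a line transverse to $\{s=s_k\}$ we thus obtain a $C^7$ function vanishing to the exact order $20/3$, contrary to Taylor's formula.
\end{example}

\section{The equilibrium measure and the Robin indicatrix}

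We return to a convex body $K\subset\RR^n$, and normalize $dd^c=2i\partial\bar\partial$. Three standard facts will be used.
\begin{itemize}
\item[(A)] For $u_1,\dots,u_n\in L^+(\CC^n)$, the positive measure $dd^cu_1\wedge\dots\wedge dd^cu_n$ has mass $(2\pi)^n$. It is weak-$*$ continuous under uniform convergence of the $u_j$ \cite{BT82,BT88}.
\item[(B)] Fix $u_2,\dots,u_n\in L^+(\CC^n)$. On differences of functions in $L^+(\CC^n)$, the bilinear form
$$(\chi,w)\mapsto\int\chi\,dd^cw\wedge dd^cu_2\wedge\dots\wedge dd^cu_n$$
is symmetric and negative semidefinite. This is integration by parts for bounded potentials on $\CC\PP^n$, where such measures put no mass at infinity; see \cite{GZ}.
\item[(C)] For $\psi\in C(K)$, let $V^*_{K,\psi}$ be the upper semicontinuous regularization of $\sup\{u\in L(\CC^n):u|_K\le\psi\}$. Then $V^*_{K,\psi}\in L^+(\CC^n)$, and $(dd^cV^*_{K,\psi})^n$ is supported in $\{z\in K:V^*_{K,\psi}(z)\ge\psi(z)\}$ \cite[Appendix B]{ST}.
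\end{itemize}

For $R>0$ put $V_R=\max\{V,R\}$. The measure $(dd^cV_R)^n$ is supported on $\{V=R\}$. The next lemma is a version, on this level set, of the computation behind the weighted Rumely formula; compare \cite[Theorem 5.5]{BT88}, \cite{Ru}, \cite{BB} and \cite{Lev}.

\begin{lemma}\label{lem:key}
If $v\in L^+(\CC^n)$ and $(dd^cv)^n$ is supported in $K$, then
$$\int v\,(dd^cv)^n\le\int(v-V)\,(dd^cV_R)^n.$$
\end{lemma}

\begin{proof}
Put $w=v-V$ and $T=\sum_{k=0}^{n-1}(dd^cv)^k\wedge(dd^cV)^{n-1-k}$. Then
$$dd^cw\wedge T=(dd^cv)^n-(dd^cV)^n.$$
The two measures on the right have equal mass and live on $K$, where $V_R-V$ is constant. Hence $\int(V_R-V)\,dd^cw\wedge T=0$. By the symmetry in (B),
$$\int w\,dd^cV\wedge T=\int w\,dd^cV_R\wedge T.$$
Each side is a sum of $n$ integrals. By the negativity in (B), none of them increases when a factor $dd^cV$ is replaced by $dd^cv$. So each term on the left is at least $\int w\,(dd^cv)^n=\int v\,(dd^cv)^n$. Each term on the right is at most $\int w\,dd^cV_R\wedge(dd^cV)^{n-1}$.

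Finally, for $0<\epsilon<R$,
$$dd^cV_R\wedge(dd^cV)^{n-1}=dd^cV_R\wedge(dd^cV_{R-\epsilon})^{n-1},$$
because the two sides agree on the open sets $\{V<R\}$ and $\{V>R-\epsilon\}$. Letting $\epsilon\to0$ shows that this measure is $(dd^cV_R)^n$.
\end{proof}

\begin{theorem}\label{thm:measure}
If a convex body $K\subset\RR^n$ has unique extremals, then
$$\int\phi\,(dd^cV_K)^n=\int(\phi\circ F)\,(dd^c\rho_K^+)^n\qquad\text{for all }\phi\in C(K).$$
\end{theorem}

\begin{proof}
It suffices to prove the inequality $\le$ for real $\phi$, since it then applies to $-\phi$ as well. Define a continuous function $\Phi$ on $\CC^n\setminus\{0\}$ by
$$\Phi(\lambda b)=\frac1{2\pi}\int_0^{2\pi}\phi(F(e^{i\theta}b))\,d\theta,\qquad b\in\partial K_\rho,\ \lambda>0.$$
For $\delta>0$ let $v_\delta=V^*_{K,\delta\phi}$. From the definition, $|v_\delta-V|\le\delta\max|\phi|$.

Let $u\in L(\CC^n)$ satisfy $u|_K\le\delta\phi$, and let $z=f(e^t)$, with $f=f_{a(b),b}$, as in Proposition \ref{prop}(2). The function $u\circ f-\log|\zeta|$ is subharmonic and bounded above on $\{|\zeta|>1\}$, with boundary values at most $\delta\,\phi\circ f$. The maximum principle gives
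$$u(z)-V(z)\le\frac\delta{2\pi}\int_0^{2\pi}\frac{e^{2t}-1}{|e^t-e^{i\theta}|^2}\,\phi(F(e^{i\theta}b))\,d\theta.$$
As $t\to\infty$, the kernel tends to $1$ and $e^{-t}z-b\to0$, both uniformly. So for each $\epsilon>0$ there is $R_0>0$, independent of $\delta$ and $u$, such that $u\le V+\delta(\Phi+\epsilon)$ on $\{V>R_0\}$. The right side is continuous, so the same bound holds for $v_\delta$. By (C) and Lemma \ref{lem:key}, for $R>R_0$,
$$\delta\int\phi\,(dd^cv_\delta)^n\le\int v_\delta\,(dd^cv_\delta)^n\le\delta\int(\Phi+\epsilon)\,(dd^cV_R)^n.$$
Divide by $\delta$ and let $\delta\to0$. By (A),
$$\int\phi\,(dd^cV)^n\le\int\Phi\,(dd^cV_R)^n+(2\pi)^n\epsilon.$$

Now dilate by $e^R$, which leaves $\Phi$ unchanged. By Proposition \ref{prop}(3),
$$V_R(e^Rz)-R=\log^+\bigl(N(z)+O(e^{-R})\bigr)\longrightarrow\rho_K^+(z)$$
uniformly as $R\to\infty$, and the dilated measures are supported where $N=1+O(e^{-R})$. Thus $(dd^c\rho_K^+)^n$ is supported on $\partial K_\rho$, and letting $R\to\infty$ and then $\epsilon\to0$ gives
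$$\int\phi\,(dd^cV)^n\le\int\Phi\,(dd^c\rho_K^+)^n.$$
The last integral equals $\int(\phi\circ F)\,(dd^c\rho_K^+)^n$, because the measure is invariant under $z\mapsto e^{i\theta}z$.
\end{proof}

\begin{remark}
The quadratic form of the extremals played no role in this section. We used only the continuity of $V$, the estimate $e^V=e^{\rho_K}+O(1)$, and a continuous family of disks $\zeta\mapsto F(\zeta b)=\zeta b+O(1)$ that cover $\CC^n\setminus K$, have boundaries in $K$, and satisfy $V(F(\zeta b))=\log|\zeta|$. The same proof therefore applies to Lempert's disks for a smooth strongly lineally convex domain, the case treated in \cite[Theorem 4.3]{BLM15}.
\end{remark}

\end{document}
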